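\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rqe}[thm]{Remark}

\def\B{\mathcal{B}}
\def\C{\mathcal{C}}
\def\T{\mathcal{T}}
\def\PP{\mathbb{P}}
\newcommand{\bt}{\boldsymbol{\tau}}
\newcommand{\dbt}{\dot{\boldsymbol{\tau}}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\class}{class}
\DeclareMathOperator{\mclass}{mclass}

\title[On the class of caustics by reflection]
{On the class of caustics by reflection: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{caustic, class, dual curve, branch, logarithmic derivative}

\begin{document}

\begin{abstract}
Josse and P\`ene computed the class of the caustic by reflection of an
irreducible plane curve with arbitrary singularities, lit from an arbitrary
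point. We give a short, self-contained proof of their theorem. In a suitable
frame, the reflected line is given by the logarithmic derivative of one
function, and the class is found by counting the poles of this derivative.
Sources at finite distance and at infinity are treated together.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\C\subset\PP^2$ be an irreducible complex algebraic curve (the mirror) of
degree $d\ge2$ and class $d^\vee$, and let $S\in\PP^2$ (the source) be distinct
from the cyclic points $I[1:i:0]$ and $J[1:-i:0]$. The rays issued from $S$
envelop, once reflected by $\C$, the caustic $\Sigma_S(\C)$.

For generic $\C$ and $S$, the class of $\Sigma_S(\C)$ is $2d^\vee+d$, a result
of Chasles \cite{Chasles}. Brocard and Lemoyne \cite{BL} stated correction
terms for special positions. In \cite{JP}, Josse and P\`ene showed that these
terms can be wrong, and they obtained formulas valid for every mirror and
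every source. Their proof is, to our knowledge, the only one available in this
generality. It computes intersection numbers of $\C$ with a curve of degree
$2d-1$, relies on several results of \cite{JPdeg}, and ends with a lemma in
eleven cases.

Among related works, the closest is that of Catanese \cite{Catanese}, who
writes the reflected line as a combination of the tangent and the normal and
recovers the class for generic $\C$ and $S$. Envelopes and evolutes are studied
by means of vector bundles in \cite{Piene}; see also the appendix of \cite{PRS}.

The purpose of this paper is to give a simpler proof of the theorem of Josse
and P\`ene, \textbf{with no restriction on the singularities of $\C$ or on the
position of $S$} beyond theirs. A point of the mirror is the intersection of
its tangent with its reflected line. Therefore the class of the caustic is
$d-d^\vee$ plus the number of coincidences of these two lines. This way of
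counting is classical: it is a form of the correspondence principle invoked by
Chasles, and Cayley \cite{Cayley} applies the dual rule to evolutes. What we
add is a way to read off the multiplicities of the coincidences. We replace
the normal by the derivative of the equation $\bt$ of the tangent with respect
to its slope. The multiplicities then become the orders of the poles of the
logarithmic derivative of
$$\rho=\frac{\bt(S)}{\bt(I)\,\bt(J)} .$$
They are immediate wherever $\rho$ has a zero or a pole. Only two other
configurations matter, and they yield the two delicate terms $q'$ and $c'(S)$
of the formulas.

In Section \ref{sec1}, we compute the reflected lines. In Section \ref{sec2},
we determine when the caustic is a curve. The theorem is stated in Section
\ref{sec3} and tested on two examples in Section \ref{sec4}. In Section
\ref{sec5}, we relate our argument to that of \cite{JP}. The theorem is proved
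in Section \ref{sec6}, which does not depend on Sections \ref{sec4} and
\ref{sec5}.

\section{Reflected lines and the map $T$}\label{sec1}

We use only the following textbook facts (see \cite{Fischer,Hartshorne}).
\begin{itemize}
\item The points of the normalization $\tilde\C$ are the branches $\B$ of
$\C$. The intersection number $i(\B,\C')$ is the valuation, along $\B$, of a
local equation of $\C'$. The intersection number $i_P(\C,\C')$ and the
multiplicity $\mu_P$ of $\C$ at $P$ are the sums of those of the branches
centred at $P$.
\item (Biduality.) If $\Gamma$ is an irreducible plane curve other than a
line, so is its dual $\Gamma^\vee$. The Gauss map
$\Gamma\dashrightarrow\Gamma^\vee$ is birational, and
$\Gamma^{\vee\vee}=\Gamma$.
\item A non-zero section of a line bundle of degree $k$ on $\tilde\C$ has $k$
zeros, counted with multiplicity. If $\varphi:\tilde\C\to\PP^2$ has degree
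$\delta$ onto a curve $\Gamma$, then $\varphi^*\mathcal O(1)$ has degree
$\delta\deg\Gamma$.
\end{itemize}

We identify points with non-zero vectors and lines with non-zero linear forms.
The line at infinity is $\ell_\infty=(IJ)$.

\begin{defi}
Let $m\notin\ell_\infty$ be a non-singular point of $\C$ whose tangent
$\T_m$ contains none of $I,J,S$. The {\bf reflected line} $\mathcal R_m$ is
the image of $(mS)$ by the homography of the pencil of lines through $m$ which
fixes $\T_m$ and exchanges $(mI)$ and $(mJ)$.
\end{defi}

This is the usual law, as formulated with cross-ratios in \cite{JP}. Indeed,
if $\zeta$ is a coordinate on the pencil equal to $0$ at $(mI)$ and to
$\infty$ at $(mJ)$, the equality of angles reads
$\zeta((mS))/\zeta(\T_m)=\zeta(\T_m)/\zeta(\mathcal R_m)$.

Let $\B$ be a branch with centre $m_\B$, tangent $\T_\B$ and multiplicity
$e=e_\B$, and set
$$e^*=e^*_\B:=i(\B,\T_\B)-e_\B\ge1 .$$
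Choose projective coordinates $[X:Y:Z]$ in which $m_\B=[0:0:1]$ and
$\T_\B=V(Y)$ (the line $V(Z)$ need not be $\ell_\infty$). For a suitable local
parameter $t$, the branch is
$$\mathbf m=(x,y,1),\qquad x=t^e,\qquad \val y=e+e^*,$$
where $\val$ is the order in $t$. The slope $s:=dy/dx$ has valuation $e^*$.
\emph{A dot will denote the derivative with respect to $s$.} Since
$d(xs-y)=x\,ds$, we have $\val(xs-y)=e+e^*$, and the tangent $\bt$ at
$\mathbf m$ satisfies
\begin{equation}\label{frame}
\bt=(-s,\,1,\,xs-y),\qquad \dbt=(-1,\,0,\,x),\qquad \bt\wedge\dbt=\mathbf m,
\end{equation}
where $\wedge$ is the cross product. For any fixed point $P=(P_1,P_2,P_3)$, we
have $\bt(P)=P_2-sP_1+(xs-y)P_3$, so that
\begin{equation}\label{val}
\val\bt(P)=\begin{cases}
0&\text{if }P\notin\T_\B,\\
e^*&\text{if }P\in\T_\B\setminus\{m_\B\},\\
e^*+e&\text{if }P=m_\B.
\end{cases}
\end{equation}
We set
$$\lambda_P:=\frac{\dbt(P)}{\bt(P)},\qquad
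\rho:=\frac{\bt(S)}{\bt(I)\,\bt(J)},\qquad
\lambda:=\frac{\dot\rho}{\rho}=\lambda_S-\lambda_I-\lambda_J .$$

\begin{prop}\label{law}
For small $t\neq0$, the reflected line at $\mathbf m$ is $\dbt+\lambda\bt$.
\end{prop}

\begin{proof}
By \eqref{frame}, the lines through $\mathbf m$ are the $\dbt-c\bt$, the
tangent corresponding to $c=\infty$. The one containing $P$ is given by
$c=\lambda_P$. The homography fixing $\infty$ and exchanging $\lambda_I$ and
$\lambda_J$ is $c\mapsto\lambda_I+\lambda_J-c$. It sends $\lambda_S$ to
$-\lambda$.
\end{proof}

As $x,y,s,\lambda$ are rational functions on $\C$, the map
$m\mapsto\mathcal R_m$ extends to a morphism $T:\tilde\C\to(\PP^2)^\vee$.

\begin{defi}
The {\bf coincidence number} of $\B$ is the order of the pole of $\lambda$ at
$t=0$, that is $\kappa_\B:=\max(-\val\lambda,0)$.
\end{defi}

The proof of Lemma \ref{global} will show that $\kappa_\B$ does not depend on
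the choices made.

\section{The caustic and its dual curve}\label{sec2}

The point $S$ is a \textbf{focus} of a conic if the two tangents to the conic
through $S$, counted with multiplicity, are $(IS)$ and $(JS)$. For
$S\in\ell_\infty$, this means that the conic touches $\ell_\infty$ at $S$. The
next statement is known (see \cite[Section 2]{JP}). We derive it from
Proposition \ref{law}, through the classical tangential equation of a conic
with given foci (see for instance \cite[Section 4]{PS}).

\begin{prop}\label{nontrivial}
The reflected lines have a common point if and only if $\C$ is a conic with
focus $S$.
\end{prop}

\begin{proof}
The derivative of $\rho\bt$ is $\rho\,(\dbt+\lambda\bt)$. Hence a point $P$
lies on all the reflected lines if and only if $\rho\,\bt(P)$ is a constant
$k$, that is, if and only if $\C^\vee$ satisfies an equation
$$Q(L):=L(S)L(P)-k\,L(I)L(J)=0 .$$
Suppose that it does. Then $k\ne0$, since $\C^\vee$ is not a line. On the
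pencil $L(S)=0$, the form $Q$ is thus non-zero, with zeros $(IS)$ and $(JS)$.
So $\C^\vee$ is the conic $V(Q)$, and $\C$ is a conic with focus $S$.
Conversely, the tangential equation of such a conic agrees on this pencil with
a multiple of $L(I)L(J)$, so it has the form $Q$.
\end{proof}

Outside this case, $\Gamma:=T(\tilde\C)$ is an irreducible curve and is not a
line. The \textbf{caustic by reflection} is the envelope of the lines
belonging to $\Gamma$, that is, the curve $\Sigma_S(\C)=\Gamma^\vee$. By
biduality, its class is $\deg\Gamma$. If $\delta_1$ is the degree of
$T:\tilde\C\to\Gamma$, its \textbf{class with multiplicity} is
\begin{equation}\label{mclass}
\mclass(\Sigma_S(\C)):=\delta_1\cdot\class(\Sigma_S(\C))
=\deg T^*\mathcal O(1).
\end{equation}

\section{Formulas for the class}\label{sec3}

The contact number of $\C$ with a line $L$ at a point $P\in L$ is
\begin{equation}\label{contact}
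\Omega_P(\C,L):=i_P(\C,L)-\mu_P=\sum_{\B\,:\ m_\B=P,\ \T_\B=L}e^*_\B .
\end{equation}
We put $g:=\sum_{P\in\ell_\infty}\Omega_P(\C,\ell_\infty)$. We say that a
branch $\B$ is \textbf{exceptional} if it is of one of the following types:
\begin{itemize}
\item[(a)] $S\notin\ell_\infty$, $\T_\B\in\{(IS),(JS)\}$ and
$m_\B\notin\{I,J,S\}$;
\item[(b)] $S\in\ell_\infty$, $m_\B=S$ and $i(\B,\ell_\infty)=2e_\B$
(that is, $\T_\B=\ell_\infty$ and $e^*_\B=e_\B$).
\end{itemize}
For $\B$ of type (b), $Osc(\B)$ denotes any algebraic curve, smooth at $S$,
such that $i(\B,Osc(\B))>2e_\B$.

\begin{thm}[Josse and P\`ene \cite{JP}]\label{main}
Let $\C$ be irreducible of degree $d\ge2$ and let $S\notin\{I,J\}$. If $d=2$,
suppose that $S$ is not a focus of $\C$.
\begin{enumerate}
\item If $S\notin\ell_\infty$, then
\begin{equation}\label{finite}
\mclass(\Sigma_S(\C))=2d^\vee+d-2f'-g-f-g'+q',
\end{equation}
where
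\begin{align*}
f&:=i_I(\C,(IS))+i_J(\C,(JS)),\\
f'&:=\sum_{P\in(IS)\setminus\{I,S\}}\Omega_P(\C,(IS))
    +\sum_{P\in(JS)\setminus\{J,S\}}\Omega_P(\C,(JS)),\\
g'&:=i_S(\C,(IS))+i_S(\C,(JS))-\mu_S,\\
q'&:=\sum_{\B\text{ of type (a)}}\max\big(i(\B,\T_\B)-2e_\B,\,0\big).
\end{align*}
\item If $S\in\ell_\infty$, then
\begin{equation}\label{infinite}
\mclass(\Sigma_S(\C))=2d^\vee+d-2g-\mu_I-\mu_J-\mu_S-c'(S),
\end{equation}
where
$$c'(S):=\sum_{\B\text{ of type (b)}}
\Big(e_\B+\min\big(i(\B,Osc(\B))-3e_\B,\,0\big)\Big).$$
\end{enumerate}
\end{thm}

\begin{rqe}
For a fixed mirror and a generic source, \eqref{finite} reduces to
$2d^\vee+d-g-\mu_I-\mu_J$. This is then the class itself, because $\delta_1=1$
for generic $S$ by \cite{Catanese,JPgen}. We shall not use this fact.
\end{rqe}

\section{Examples}\label{sec4}

We test the terms $q'$ and $c'(S)$ on two rational mirrors. If the
coefficients of the reflected line are polynomials in a rational parameter
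with no common zero, then \eqref{mclass} is the largest of their degrees.

\subsection{A branch of type (a)}
In the affine coordinates $u=x+iy$, $v=x-iy$, let $S$ be the origin and let
$\C$ be given by $u=t^n$, $v=1+t$, with $n\ge3$. We have $d=d^\vee=n$. The
branch $t=0$ is of type (a), with $e=1$ and $e^*=n-1$. The branch $t=\infty$
is centred at $J$ and tangent to $\ell_\infty$, with $e=n-1$ and $e^*=1$. Thus
$f=f'=n-1$, $g=1$, $g'=0$, $q'=n-2$, and \eqref{finite} gives $n$. The
reflected line is
$$u-t^n=n^2t^{n-2}(1+t)(v-1-t),$$
which indeed has degree $n$ in $t$.

\subsection{A branch of type (b)}
Let $S=[0:1:0]$ and let $\C$ be given by $x=t^2$, $y=t^4+t^3$. We have
$d=d^\vee=4$. The only branch at infinity is centred at $S$ and tangent to
$\ell_\infty$, with $e=e^*=2$. Its intersection number with the parabola
$y=x^2$ is $5$. Thus $g=\mu_S=2$, $c'(S)=1$, and \eqref{infinite} gives $5$.
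With $p=2t^2+\frac32t$, the reflected line is
$$(p^2-1)\,x-2p\,y+\tfrac12pt^3+t^2=0,$$
which indeed has degree $5$ in $t$.

\section{On the proof by Josse and P\`ene}\label{sec5}

Identity \eqref{mclass} is also the starting point of \cite{JP}. There, $T$ is
given by forms of degree $2d-1$ built from an equation of $\C$, so that every
singular point of $\C$ is a base point. The contribution of the singularities
is extracted with pro-branches, using results of \cite{JPdeg} and a Pl\"ucker
formula. There remains, for each branch, the valuation $h_\B$ of
$$\mathbf m\wedge\big[\bt(I)\bt(J)\,S-\bt(S)\bt(I)\,J-\bt(S)\bt(J)\,I\big],$$
which is found by expanding this vector in thirteen configurations.

Here no equation of $\C$ is used, so the first step disappears. As for the
second, \eqref{frame} gives $\mathbf m\wedge P=\bt(P)(\dbt-\lambda_P\bt)$, so
the above vector factors as $-\bt(I)\bt(J)\bt(S)\,(\dbt+\lambda\bt)$. Hence
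$$h_\B=\val\big(\bt(I)\bt(J)\bt(S)\big)-\kappa_\B ,$$
and the eleven values of $h_\B$ listed in \cite{JP} can all be read from
\eqref{val} and from Lemma \ref{local} below.

\section{Proof of Theorem \ref{main}}\label{sec6}

\begin{lem}\label{global}
We have $\mclass(\Sigma_S(\C))=d-d^\vee+\sum_\B\kappa_\B$.
\end{lem}

\begin{proof}
Let $\mathcal L_1,\mathcal L_2,\mathcal L_3$ be the pull-backs to $\tilde\C$
of the tautological bundles $\mathcal O(-1)$ by the Gauss map, by $T$ and by
$\tilde\C\to\PP^2$. Their degrees are $-d^\vee$, $-\mclass(\Sigma_S(\C))$ and
$-d$. Near a branch $\B$, the vectors $\bt$ and $\dbt$ are holomorphic and
independent, so $\mathbf r:=t^{\kappa_\B}(\dbt+\lambda\bt)$ is holomorphic and
does not vanish. Thus $\bt,\mathbf r,\mathbf m$ are local frames of
$\mathcal L_1,\mathcal L_2,\mathcal L_3$, and
$\bt\wedge\mathbf r=t^{\kappa_\B}\mathbf m$ by \eqref{frame}. A change of
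coordinates only multiplies the cross product by a non-zero constant.
Therefore the cross product, taken in fixed coordinates, defines a morphism
$\mathcal L_1\otimes\mathcal L_2\to\mathcal L_3$ vanishing to order
$\kappa_\B$ at each $\B$. Hence
$\sum_\B\kappa_\B=\deg\mathcal L_3-\deg\mathcal L_1-\deg\mathcal L_2$.
\end{proof}

Let $n_\B$ be the number of points of $\{I,J,S\}$ lying on $\T_\B$.

\begin{lem}\label{local}
If $n_\B=0$, then $\kappa_\B=0$. If $n_\B\ge1$, then
$$\kappa_\B=\begin{cases}
e^*_\B&\text{if $\B$ is not exceptional},\\
\max(e^*_\B-e_\B,\,0)&\text{if $\B$ is of type (a)},\\
\max\big(3e_\B-i(\B,Osc(\B)),\,0\big)&\text{if $\B$ is of type (b)}.
\end{cases}$$
\end{lem}

\begin{proof}
By \eqref{val}, $\lambda_P$ is holomorphic when $P\notin\T_\B$. This settles
the case $n_\B=0$. Assume now that $n_\B\ge1$.

If $\val\rho\neq0$, then $d\rho/\rho$ has a simple pole. Since $ds$ vanishes
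to order $e^*-1$, the quotient $\lambda=d\rho/(\rho\,ds)$ has a pole of order
$e^*$.

If $\val\rho=0$, then $\val\bt(S)=\val\bt(I)+\val\bt(J)$, so $\T_\B$ contains
$S$ and a cyclic point, say $I$. We apply \eqref{val}. If $J\notin\T_\B$, then
$\val\bt(S)=\val\bt(I)$, so $m_\B$ is neither $S$ nor $I$, and $\B$ is of type
(a). If $J\in\T_\B$, then $\val\bt(S)\ge2e^*$, so $m_\B=S$ and $e^*+e=2e^*$,
and $\B$ is of type (b).

It remains to treat the exceptional branches. A point of
$\T_\B\setminus\{m_\B\}$ can be written $P=(1,0,p)$. Then
$\bt(P)=s(px-1)-py=-s(1+O(t))$ and $\dbt(P)=px-1$, whence
\begin{equation}\label{expansion}
\lambda_P-\frac1s=\frac{py}{s\,\bt(P)}=-\frac y{s^2}\,\big(p+O(t)\big),
\qquad\text{with}\quad\val\frac y{s^2}=e-e^* .
\end{equation}
\begin{itemize}
\item Let $\B$ be of type (a), say with $\T_\B=(IS)$. The points $S$ and $I$
have different values of $p$, so $\val(\lambda_S-\lambda_I)=e-e^*$ by
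\eqref{expansion}. As $\lambda_J$ is holomorphic, $\kappa_\B=\max(e^*-e,0)$.

\item Let $\B$ be of type (b). Then $S=(0,0,1)$ and $e=e^*$. By
\eqref{expansion}, $\lambda_I-1/s$ and $\lambda_J-1/s$ are holomorphic, so
$\lambda$ has the same polar part as
$$\frac x{xs-y}-\frac2s=\frac{2y-xs}{s(xs-y)} .$$
The denominator has valuation $3e$. If $y=\sum_{k\ge2e}y_kt^k$, the numerator
is $\sum_k(2-k/e)y_kt^k$, so it has the same valuation $j\le\infty$ as
$y-y_{2e}x^2$. Thus $\kappa_\B=\max(3e-j,0)$. Finally, the condition
$i(\B,Osc(\B))>2e$ forces the smooth curve $Osc(\B)$ to have a local equation
$Y=y_{2e}X^2+O(X^3)$ in the chart $Z=1$. Since $\val x^3=3e$, we get
$\min(i(\B,Osc(\B)),3e)=\min(j,3e)$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For any point $P$, the linear form $L\mapsto L(P)$ has $d^\vee$ zeros along
the Gauss map. By \eqref{val}, this reads
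$d^\vee=\mu_P+\sum_{\B\,:\,P\in\T_\B}e^*_\B$. Summing over $P\in\{I,J,S\}$, we
obtain
$$3d^\vee=\mu_I+\mu_J+\mu_S+\sum_\B n_\B\,e^*_\B .$$
Together with Lemmas \ref{global} and \ref{local}, this gives, for every
position of $S$,
$$\mclass(\Sigma_S(\C))=2d^\vee+d-A-E,$$
where
$$A:=\mu_I+\mu_J+\mu_S+\sum_{\B\,:\,n_\B\ge2}(n_\B-1)\,e^*_\B,\qquad
E:=\sum_{\B\text{ exceptional}}(e^*_\B-\kappa_\B).$$
We now express $A$ and $E$ in the notation of the theorem, using
\eqref{contact} and Lemma \ref{local}.
\begin{itemize}
\item Let $S\notin\ell_\infty$. The branches with $n_\B\ge2$ are those tangent
to a side of the triangle $IJS$, and they have $n_\B=2$. Those tangent to
$\ell_\infty$ contribute $g$ to $A$. Those tangent to $(IS)$ or $(JS)$
contribute $f-\mu_I-\mu_J$ at the cyclic points, $g'-\mu_S$ at $S$, and $f'$
elsewhere. So $A=g+f+g'+f'$. The exceptional branches are those of type (a),
over which $\sum e^*_\B=f'$ and $\sum\kappa_\B=q'$. So $E=f'-q'$, and
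\eqref{finite} follows.

\item Let $S\in\ell_\infty$. The branches with $n_\B\ge2$ are those tangent to
$\ell_\infty$, and they have $n_\B=3$. So $A=\mu_I+\mu_J+\mu_S+2g$. The
exceptional branches are those of type (b), for which $e^*_\B=e_\B$. So
$E=c'(S)$, and \eqref{infinite} follows.\qedhere
\end{itemize}
\end{proof}

\begin{thebibliography}{00}

\bibitem{BL} H.~Brocard, T.~Lemoyne. {\em Courbes g\'eom\'etriques
remarquables}, Tome I. Blanchard, Paris (1967). Cited after \cite{JP}.

\bibitem{Catanese} F.~Catanese. {\em Caustics of plane curves, their
birationality and matrix projections}. arXiv:1304.3861.

\bibitem{Cayley} A.~Cayley. {\em On evolutes and parallel curves}. Collected
Mathematical Papers, vol.~VIII, no.~493, Cambridge University Press.

\bibitem{Chasles} M.~Chasles. {\em D\'etermination, par le principe des
correspondances, de la classe de la d\'evelopp\'ee et de la caustique par
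r\'eflexion d'une courbe g\'eom\'etrique d'ordre $m$ et de classe $n$}.
Nouv. Ann. Math. (2) 10 (1871), pp.~97--104. Cited after \cite{JP}.

\bibitem{Fischer} G.~Fischer. {\em Plane algebraic curves}. American
Mathematical Society (2001).

\bibitem{Hartshorne} R.~Hartshorne. {\em Algebraic geometry}. Graduate Texts
in Mathematics 52, Springer (1977).

\bibitem{JPdeg} A.~Josse, F.~P\`ene. {\em On the degree of caustics by
reflection}. arXiv:1201.0621.

\bibitem{JP} A.~Josse, F.~P\`ene. {\em On the class of caustics by reflection
of planar curves}. Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 14 (2015),
pp.~881--906. arXiv:1210.6551.

\bibitem{JPgen} A.~Josse, F.~P\`ene. {\em Degree and class of caustics by
reflection for a generic source}. arXiv:1301.1846.

\bibitem{Piene} R.~Piene. {\em Envelopes and evolutes}. arXiv:2508.08145.

\bibitem{PRS} R.~Piene, C.~Riener, B.~Shapiro. {\em Return of the plane
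evolute}. arXiv:2110.11691.

\bibitem{PS} R.~Piene, B.~Shapiro. {\em Confocal families of plane algebraic
curves}. arXiv:2604.25293.

\end{thebibliography}
\end{document}
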